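\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{thmext}{Theorem}
\renewcommand{\thethmext}{\Alph{thmext}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfUn}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\bsl}{\backslash}
\newcommand{\lea}{\lessapprox}
\newcommand{\md}[1]{\ ({\rm mod}\ #1)}

\title[Kloosterman sums without the Kuznetsov formula]{Sums of Kloosterman sums in arithmetic progressions,\\ without the Kuznetsov formula}
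\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L07 (primary), 11F72, 11N75}

\begin{document}

\begin{abstract}
We give a short proof of Drappeau's estimate for quintilinear sums of Kloosterman fractions whose smooth variables lie in arithmetic progressions. We obtain it in all ranges, with the known correction to its last term, and with a better dependence on the modulus. The underlying theorem of Deshouillers and Iwaniec is reproved, not quoted. The only automorphic input is Selberg's $3/16$ theorem; the rest is convolution on $SL_2(\bfR)$ and lattice point counting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many correlation problems in multiplicative number theory come down to the distribution of a sequence of length $x$ in progressions to moduli near $\sqrt x$. The standard example is Titchmarsh's sum
\[ T(x):=\sum_{1<n\le x}\Lambda(n)\tau(n-1). \]
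Linnik~\cite{Lin} found its asymptotic behaviour by the dispersion method. Fouvry~\cite{Fou} and Bombieri, Friedlander and Iwaniec~\cite{BFI} saved an arbitrary power of $\log x$, by combining that method with the bounds of Deshouillers and Iwaniec~\cite{DI} for sums of Kloosterman sums. A power of $x$ was first saved by Drappeau.

\begin{thmext}[Drappeau~\cite{Dra}]\label{thm:A}
Under the Riemann hypothesis for Dirichlet $L$-functions, there are constants $A_1$, $A_2$ and $\delta>0$ such that $T(x)=A_1x\log x+A_2x+O(x^{1-\delta})$.
\end{thmext}

Theorem~\ref{thm:A} and the other applications in~\cite{Dra} are deduced from the main result of that paper, \cite[Theorem~2.1]{Dra}, which inserts congruence conditions into~\cite[Theorem~12]{DI}. Our aim is to give a simple proof of this main result. We have nothing to change in the deduction of the applications.

\section{Overview}

Let $C,D,N,R,S\ge1$, and let $q,c_0,d_0$ be positive integers with $(c_0d_0,q)=1$. Let $b_{n,r,s}$ be complex numbers indexed by the integers $0<n\le N$, $R<r\le 2R$, $S<s\le 2S$. Let $g$ be smooth, with compact support in $(C,2C]\times(D,2D]\times(0,\infty)^3$, and suppose that for some fixed $\ee_0\in(0,1)$ and all $\nu_1,\dots,\nu_5\ge0$,
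\begin{equation}\label{eq:g}
\partial_c^{\nu_1}\partial_d^{\nu_2}\partial_n^{\nu_3}\partial_r^{\nu_4}\partial_s^{\nu_5}g(c,d,n,r,s)\ll_\nu\big(c^{-\nu_1}d^{-\nu_2}n^{-\nu_3}r^{-\nu_4}s^{-\nu_5}\big)^{1-\ee_0}.
\end{equation}
The sum to be estimated, and its zero frequency with respect to $d$, are
\begin{align*}
\cS&:=\sum_{\substack{c,d,n,r,s\\ c\equiv c_0,\ d\equiv d_0\md q\\ (qrd,sc)=1}}b_{n,r,s}\,g(c,d,n,r,s)\,\e\Big(n\frac{\overline{rd}}{sc}\Big),\\
\cS_0&:=\sum_{\substack{c,n,r,s\\ c\equiv c_0\md q\\ (qr,sc)=1}}b_{n,r,s}\,\frac{S(n,0;sc)}{qsc}\int_0^\infty g(c,t,n,r,s)\dd t,
\end{align*}
where $S(n,0;sc)$ is the Ramanujan sum.

\begin{theorem}\label{thm:main}
Put $Z:=2qCDNRS$ and
\[ K_0^2:=CS(RS+N)(C+RD)+C^2DS\sqrt{(RS+N)R}. \]
For every $\ee>0$ we have
\begin{align}
\cS-\cS_0&\ll Z^{\ee+4\ee_0}q^{1/2}K_0\|b\|_2,\label{eq:main}\\
\cS_0&\ll Z^{\ee}q^{-1}D\sqrt{NR}\,\|b\|_2.\label{eq:zero}
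\end{align}
In particular $\cS\ll Z^{\ee+4\ee_0}q^{3/2}K\|b\|_2$, where
\[ K^2:=qCS(RS+N)(C+RD)+C^2DS\sqrt{(RS+N)R}+D^2NR. \]
The implied constants depend on $\ee$, $\ee_0$ and the constants in~\eqref{eq:g}.
\end{theorem}

\begin{remark}
The last assertion is~\cite[Theorem~2.1]{Dra} in its corrected form. The final term of $K^2$ is printed as $D^2NRS^{-1}$ in both~\cite{DI} and~\cite{Dra}; the slip is pointed out in~\cite{BFI19} and after~\cite[Theorem~2.3]{ABL}.

The printed version is false. Take $q=1$, $C=3/2$, $R=2$, $N=2S$ and $D=S^2$, with $S$ large. Let $g\ge 0$ be a product of bump functions selecting $c=2$, and let $b$ be the indicator function of the triples $(s,3,s)$ with $s$ prime. Every exponential in $\cS$ equals $-1$, so $|\cS|\asymp D(S/\log S)^{1/2}\|b\|_2$, whereas the printed $K$ is $O(D)$.

By~\eqref{eq:main}, the correction concerns only the explicit term $\cS_0$. The two versions of $K$ have the same order when $D\le qCS$, which covers the application in~\cite[Section~5]{Dra}.
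\end{remark}

The proof in~\cite{Dra} carries the theory of~\cite{DI} over to forms with nebentypus. It requires the Kuznetsov formula at two cusps, for both signs and both parities, together with bounds for Bessel transforms. It then needs three large sieve inequalities for the regular spectrum and three more for the exceptional one, the latter relying on Selberg's theorem. The later developments we know of, such as~\cite{ABL,Pas24,Pas26}, are also built on the Kuznetsov formula. Of these ingredients we keep only Selberg's theorem.

Our argument runs as follows. For fixed $r$ and $s$, the sum over $c,d,n$ is the integral of a trigonometric polynomial against a Poincar\'e series, along closed horocycles of $\Gamma\bsl SL_2(\bfR)$ with $\Gamma=\Gamma(q)\cap\Gamma_0(qrs)$. The congruence conditions only affect the choice of $\Gamma$. As in Gallagher's proof of the large sieve~\cite{Gal}, Sobolev's inequality bounds this integral by $L^2$ norms of Poincar\'e series. The square of such a norm is the error term in a count of elements of $\Gamma$. Conversely, by a factorization lemma, every such error term is bounded by $L^2$ norms. This lets us estimate both, on average over the level, by induction on the size of the level.

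The closest earlier method is that of Grimmelt and Merikoski~\cite{GM}, who were partly inspired by Pascadi~\cite{Pas24}. From them we take the idea of replacing Kloosterman sums by the automorphic kernel, the rescaling by triangular matrices, the counting argument of Lemma~\ref{lem:count}, and the Cauchy--Schwarz inequality for a convolution of three factors. In~\cite{GM} this convolution is a model for the proof, which goes through the spectral expansion because general test functions do not factor. Lemma~\ref{lem:factor} supplies an exact factorization, so we need no spectral expansion.

Counting alone does not give the second term of $K_0^2$. For that we use the exchange of the level with its complementary divisor, and the accompanying induction. Both ideas are due to Deshouillers and Iwaniec~\cite[Section~8]{DI}. We apply them directly to matrices.

Section~\ref{sec:lemmas} collects the standard facts that we use. The proof occupies Section~\ref{sec:proof}.

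\subsection*{Notations}
We write $\e(x)=\e^{2\pi ix}$ and $\widehat\psi(y)=\int\psi(x)\e(-xy)\dd x$. Throughout, $Z\ge2$, all size parameters are $\ll Z^{O(1)}$, and $A\lea B$ means that $A\ll_\ee Z^\ee B$ for every $\ee>0$. We put $G=SL_2(\bfR)$, let $\|z\|$ be the Euclidean norm of the entries of $z\in G$, and write
\[ \sn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \sa(\lambda)=\begin{pmatrix}\lambda^{1/2}&0\\0&\lambda^{-1/2}\end{pmatrix}. \]
For functions on $G$, we set $F^*(z)=\overline{F(z^{-1})}$ and $(F_1*F_2)(z)=\int_GF_1(z_1)F_2(z_1^{-1}z)\dd z_1$. The ball $\|z\|\le X$ has Haar measure $O(X^2)$.

\section{Lemmas}\label{sec:lemmas}

For a congruence subgroup $\Gamma$ of $SL_2(\bfZ)$, let $\pi$ denote the action of $G$ by right translation on $L^2_0(\Gamma\bsl G)$, the space of square-integrable functions of mean zero. Selberg~\cite{Sel} deduced from Weil's bound that the non-zero Laplace eigenvalues for $\Gamma$ are at least $3/16=1/4-(1/4)^2$. Equivalently, $\pi$ is the sum of a tempered representation and of complementary series of parameter at most $1/4$. The general bound for matrix coefficients of such representations (\cite{CHH}; see~\cite[Section~9.1]{Ven}) puts his theorem in the following form.

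\begin{lemma}\label{lem:selberg}
If $f_1,f_2\in L^2_0(\Gamma\bsl G)$ are eigenvectors of $SO(2)$, then
\[ \langle\pi(z)f_1,f_2\rangle\ll_\ee\|z\|^{-1/2+\ee}\|f_1\|_2\|f_2\|_2\qquad(z\in G), \]
uniformly in the congruence subgroup $\Gamma$.
\end{lemma}

The classical large sieve will handle one degenerate range.

\begin{lemma}[{\cite[Theorem~7.7]{IK}}]\label{lem:LS}
If the points $x_i$ are $\delta$-spaced modulo $1$, with $0<\delta\le1/2$, then
\[ \sum_i\Big|\sum_{1\le n\le N}b_n\e(nx_i)\Big|^2\le(N+\delta^{-1})\sum_n|b_n|^2. \]
\end{lemma}

Let the matrices $A=\begin{psmallmatrix}0&1\\0&0\end{psmallmatrix}$, $\frac12\begin{psmallmatrix}1&0\\0&-1\end{psmallmatrix}$, $\begin{psmallmatrix}0&0\\1&0\end{psmallmatrix}$ act on smooth functions on $G$ by $Af(z)=\frac{\rm d}{{\rm d}t}f(z\exp tA)|_{t=0}$. Put $f^\sharp:=\sum_\cD|\cD f|^2$, where $\cD$ runs over the products of zero, one or two of these operators. Sobolev's embedding theorem in dimension three, applied to $z_1\mapsto f(zz_1)$ near the identity, reads as follows.

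\begin{lemma}\label{lem:sobolev}
For smooth $f$ and all $z\in G$, we have $|f(z)|^2\ll\int_{\|z_1\|\le2}f^\sharp(zz_1)\dd z_1$.
\end{lemma}

\begin{lemma}\label{lem:primitive}
A plane lattice of covolume $V$ has $O(1+\rho^2/V)$ primitive vectors of length at most $\rho$.
\end{lemma}

\begin{proof}
Order those of argument in $[0,\pi)$ by argument. Two consecutive ones form with the origin a triangle of area at least $V/2$. These triangles have disjoint interiors and lie in the disc of radius $\rho$.
\end{proof}

\section{Sums of Kloosterman fractions in arithmetic progressions}\label{sec:proof}

\subsection{Setting}

\subsubsection{Test functions}
For $v\ne0$, put
\[ [x,v,y]:=\sn(x)\begin{pmatrix}0&-1/v\\v&0\end{pmatrix}\sn(y). \]
Thus a matrix $\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in G$ with $c\neq0$ equals $[a/c,c,d/c]$. We normalize the Haar measure as $|v|\dd x\dd v\dd y$. We have
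\begin{equation}\label{eq:scale}
[x,v,y]^{-1}=[-y,-v,-x],\qquad \sa(\lambda)[x,v,y]\sa(1/\mu)=\big[\lambda x,v/\sqrt{\lambda\mu},\mu y\big],
\end{equation}
and, with $\sigma:=y_1+x_2$,
\begin{equation}\label{eq:product}
\begin{aligned}
{}[x_1,v_1,y_1][x_2,v_2,y_2]&=\sn(x_1)\begin{pmatrix}-v_2/v_1&0\\v_1v_2\sigma&-v_1/v_2\end{pmatrix}\sn(y_2)\\
&=\Big[x_1-\frac1{v_1^2\sigma},\ v_1v_2\sigma,\ y_2-\frac1{v_2^2\sigma}\Big]\qquad\text{if }\sigma\ne0.
\end{aligned}
\end{equation}

For $X\ge1$, let $\cF(X)$ be the set of functions $F[x,v,y]=\Phi(x,v/X,y)$, extended by zero to $G$, where $\Phi(x,u,y)$ is smooth, is supported in $x,y\ll1$, $|u|\asymp1$, and satisfies
\[ \partial_x^i\partial_u^k\partial_y^j\Phi\ll_{i,j,k}1\qquad(i,j,k\ge0). \]
The larger set $\cF^\flat(X)$ is defined by requiring this bound only for $k=0$. All these functions are supported in $\|z\|\asymp X$.

The sets depend on the implied constants, which we treat in the usual way. A statement about $\cF$ or $\cF^\flat$ is asserted for every choice of them. The constants in its conclusion, including those defining any set $\cF$ that appears there, may depend on that choice.

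By~\eqref{eq:scale}, the map $F\mapsto F^*$ preserves $\cF(X)$. For the three matrices $A$ of Section~\ref{sec:lemmas}, the left derivatives $\frac{\rm d}{{\rm d}t}F(\exp(tA)z)|_{t=0}$ act on $\Phi$ as
\begin{equation}\label{eq:lie}
\partial_x,\qquad x\partial_x-\tfrac12u\partial_u,\qquad -x^2\partial_x+xu\partial_u-(Xu)^{-2}\partial_y.
\end{equation}
Hence left derivatives preserve $\cF(X)$. Passing to $F^*$, we see that right derivatives do too.

\begin{lemma}\label{lem:gap}
For $F\in\cF(X)$, the operator $\pi(F)=\int_GF(z)\pi(z)\dd z$ on $L_0^2(\Gamma\bsl G)$ has norm $\lea X^{3/2}$, uniformly in the congruence subgroup $\Gamma$.
\end{lemma}

\begin{proof}
Let $k_\alpha$ be the rotation of angle $\alpha$. The derivatives of $F(k_\alpha zk_\beta)$ in $\alpha$ and $\beta$ are bounded. A Fourier expansion therefore gives $F=\sum_{m,n\in\bfZ}F_{m,n}$, where $F_{m,n}$ is supported in $\|z\|\asymp X$ and
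\[ F_{m,n}(k_\alpha zk_\beta)=\e^{i(m\alpha+n\beta)}F_{m,n}(z),\qquad F_{m,n}\ll(1+m^2)^{-1}(1+n^2)^{-1}. \]
The number $\langle\pi(F_{m,n})f_1,f_2\rangle$ is unchanged when each $f_i$ is replaced by its projection on the appropriate eigenspace of $SO(2)$. Now integrate the bound of Lemma~\ref{lem:selberg} over $\|z\|\asymp X$, and sum over $m$ and $n$.
\end{proof}

\subsubsection{Convolutions}
The next lemma is an elementary relative of the factorization theorem of Dixmier and Malliavin~\cite{DM}. We allow infinite sums, but we need uniformity in the scales.

\begin{lemma}\label{lem:factor}
Let $X_1,X_2\ge1$. There are sequences $F_{1,\nu}\in\cF(X_1)$, $F_{2,\nu}\in\cF(X_2)$ and $\lambda_\nu\ge0$, with $\sum_\nu\lambda_\nu\ll1$, such that every $F\in\cF(X_1X_2)$ can be written as
\[ F=\sum_\nu\lambda_\nu(F)\,F_{1,\nu}*F_{2,\nu},\qquad|\lambda_\nu(F)|\le\lambda_\nu. \]
\end{lemma}

\begin{proof}
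Write $z_i=[x_i,X_iu_i,y_i]$ and $\sigma=y_1+x_2$. Fix a smooth function $\rho(u_1,y_1,x_2)$ supported in $[1,2]^3$, of integral $1$ for the measure $\dd u_1\dd y_1\dd x_2/(|u_1|\sigma^2)$. Put
\[ \Psi(z_1,z_2):=F(z_1z_2)\rho(u_1,y_1,x_2). \]
Fix $z=[x,v,y]$ and let $z_2=z_1^{-1}z$. By~\eqref{eq:product} we have $x_1=x+1/(X_1^2u_1^2\sigma)$. Taking $x_2$ as a variable in place of $x_1$ thus turns $\dd z_1$ into the measure above, whence
\begin{equation}\label{eq:partition}
F(z)=\int_G\Psi(z_1,z_1^{-1}z)\dd z_1.
\end{equation}
If $z$ is upper triangular, both sides vanish. Again by~\eqref{eq:product},
\[ \Psi=\Phi\Big(x_1-\frac1{X_1^2u_1^2\sigma},\ u_1u_2\sigma,\ y_2-\frac1{X_2^2u_2^2\sigma}\Big)\rho(u_1,y_1,x_2). \]
Here $u_1\asymp\sigma\asymp1$. So, as a function of the two triples $\mathbf z_i=(x_i,u_i,y_i)$, $\Psi$ is supported in $x_i,y_i\ll1$, $|u_i|\asymp1$, and has bounded derivatives.

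Choose $\chi\in C_c^\infty(\bfR\times\bfR^*\times\bfR)$, independent of $F$ and the $X_i$, with $\Psi=\chi(\mathbf z_1)\chi(\mathbf z_2)\Psi$. A Fourier expansion with a large fixed period $T$ gives
\[ \Psi=\sum_{\nu=(\nu_1,\nu_2)\in\bfZ^3\times\bfZ^3}c_\nu(F)\prod_{i=1,2}\chi(\mathbf z_i)\e(\nu_i\cdot\mathbf z_i/T). \]
The numbers $\lambda_\nu:=\sup_F|c_\nu(F)|^{1/3}$ are $O_k((1+|\nu|)^{-k})$ for every $k$. Hence the functions $F_{i,\nu}(z_i):=\lambda_\nu\chi(\mathbf z_i)\e(\nu_i\cdot\mathbf z_i/T)$ lie in $\cF(X_i)$, uniformly in $\nu$. It remains to insert the expansion in~\eqref{eq:partition}.
\end{proof}

In the other direction, a convolution square splits into test functions. No regularity in $u$ is needed for this.

\begin{lemma}\label{lem:square}
If $F\in\cF^\flat(X)$, then
\[ X^{-2}F^**F=F_0+\sum_{U}U^{-1}F_U, \]
where $U$ runs over powers of $2$ with $1\le U\ll X^2$, $F_U\in\cF(U)$, and $F_0\ll1$ is smooth and supported in $\|z\|\ll1$.
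\end{lemma}

\begin{proof}
Let $z=[x,v,y]$. In $(F^**F)(z)=\int\overline{F(z_1)}F(z_1z)\dd z_1$, write $z_1=[x_1,Xu_1,y_1]$ and replace the variable $y_1$ by $u_2=u_1v(y_1+x)$. By~\eqref{eq:product},
\[ (F^**F)(z)=\frac{X^2}{|v|}\int_{\bfR^3}\overline{\Phi\Big(x_1,u_1,\frac{u_2}{u_1v}-x\Big)}\,\Phi\Big(x_1-\frac v{X^2u_1u_2},u_2,y-\frac{u_1}{u_2v}\Big)\dd x_1\dd u_1\dd u_2. \]
This vanishes unless $v\ll X^2$. For $1\ll|v|\ll X^2$, the integral is supported in $x,y\ll1$. It stays bounded under repeated application of $\partial_x$, $\partial_y$ and $v\partial_v$, since these never differentiate $\Phi$ in its middle variable. A smooth dyadic partition of unity in $|v|$ gives the $F_U$.

Let $F_0$ be the remaining part, on which $v\ll1$. It is bounded, since $|F^**F|\le\int|F|^2\ll X^2$. Finally, if $z=z_1^{-1}z_2$ with $z_1,z_2$ in the support of $F$, the first line of~\eqref{eq:product} shows that $\|z\|\ll1+|v|$.
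\end{proof}

\subsubsection{Poincar\'e series}
Fix an integer $q\ge1$ and a base point
\begin{equation}\label{eq:h}
h=\sn(t_0)\sa(1/M),\qquad t_0\in\bfR,\quad M\ge1/q.
\end{equation}
All estimates will be uniform in $q$ and $h$. For $\ell\ge1$, let $\Gamma_\ell:=\Gamma(q)\cap\Gamma_0(q\ell)$, and let $V_\ell$ be the volume of $\Gamma_\ell\bsl G$. By the usual index formulas,
\begin{equation}\label{eq:volume}
V_1\asymp q^3,\qquad V_\ell=V_1\,\ell\prod_{p\mid\ell,\ p\nmid q}\Big(1+\frac1p\Big).
\end{equation}
For $F\in C_c(G)$, define
\[ \Delta_\ell F(z):=\sum_{\gamma\in\Gamma_\ell}F(z^{-1}\gamma h)-\frac1{V_\ell}\int_GF. \]
This function lies in $L^2_0(\Gamma_\ell\bsl G)$; inner products are taken for the Haar measure, without dividing by $V_\ell$. We have
\begin{equation}\label{eq:identities}
\Delta_\ell(F_1*F_2)=\pi(F_1)\Delta_\ell F_2,\qquad \Delta_\ell(F_1^**F_2)(h)=\langle\Delta_\ell F_2,\Delta_\ell F_1\rangle.
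\end{equation}
The first identity is immediate. It shows that the left-hand side of the second equals $\int_G\overline{F_1(z^{-1}h)}\Delta_\ell F_2(z)\dd z$. Folding this integral onto $\Gamma_\ell\bsl G$ gives the right-hand side, because $\Delta_\ell F_2$ has mean zero.

\subsection{Large sieve inequalities}

\subsubsection{The average over the level}
For $U\ge1$, put
\[ E_\ell(U):=U^{-1}\sup_{F\in\cF(U)}|\Delta_\ell F(h)|. \]
We first record what can be obtained without any cancellation.

\begin{lemma}\label{lem:count}
Let $L,U\ge1$. If the continuous functions $F_\ell\ll1$ are supported in $\|z\|\ll U$, then
\[ \sum_{\ell\le L}|\Delta_\ell F_\ell(h)|\lea U(L+M+U). \]
\end{lemma}

\begin{proof}
The integrals contribute $\lea U^2$, by~\eqref{eq:volume}. It remains to count the $\gamma\in\Gamma(q)$ with $\|h^{-1}\gamma h\|\ll U$, each weighted by the number of $\ell\le L$ for which $\gamma\in\Gamma_\ell$.

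If $\gamma$ is upper triangular, then $h^{-1}\gamma h=\pm\sn(kqM)$ with $k\in\bfZ$. Since $qM\ge1$, these $\gamma$ contribute $O(LU)$. Every other $\gamma$ has weight $\lea1$, because $\ell$ divides its lower left entry, which is $O(MU)$.

So it suffices to show that the unweighted count is $\lea U(M+U)$. Moving the point $t_0+i/M$ to the standard fundamental domain, we write $h=\gamma_0\sa(T)z_0$ with $\gamma_0\in SL_2(\bfZ)$, $\|z_0\|\ll1$ and $1\ll T\le\max(M,1/M)$. As $\Gamma(q)$ is normal in $SL_2(\bfZ)$, we are left with the matrices $\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma(q)$ such that
\[ a,\ d,\ b/T,\ cT\ll U. \]
Those with $bc=0$ have $a=d=\pm1$, and number $\ll U+UT/q\ll U(1+M)$. Those with $bc\neq0$ number $\lea U^2$, by the divisor bound applied to $bc=ad-1$.
\end{proof}

Next comes the exchange of divisors. Fix a smooth function $w\ge\bfUn_{[1,2]}$ supported in $[1/2,3]$.

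\begin{lemma}\label{lem:switch}
Let $L,U\ge1$, $F\in\cF(U)$ and $L':=MU/(qL)$. Then
\[ U^{-1}\sum_\ell w(\ell/L)\Delta_\ell F(h)\lea L+L'+\sum_{m\ll L'}E_m(U). \]
\end{lemma}

\begin{proof}
For $m\ge1$, put $F^{(m)}[x,v,y]:=F[x,v,y]\,w\big(L'|v|/(mU)\big)$. This function vanishes unless $m\asymp L'$, and it lies in $\cF(U)$.

If $\gamma\in\Gamma_\ell$ and $F(h^{-1}\gamma h)\ne0$, the lower left entry of $\gamma$ is $\pm q\ell m$ for some $m\ge1$. That of $h^{-1}\gamma h$ is $v=\pm q\ell m/M$, so $\ell/L=L'|v|/(mU)$. Since $\ell$ and $m$ play symmetric roles,
\[ \sum_\ell w(\ell/L)\sum_{\gamma\in\Gamma_\ell}F(h^{-1}\gamma h)=\sum_m\sum_{\gamma\in\Gamma_m}F^{(m)}(h^{-1}\gamma h). \]
Therefore $\sum_\ell w(\ell/L)\Delta_\ell F(h)-\sum_m\Delta_mF^{(m)}(h)$ equals
\begin{equation}\label{eq:mainterms}
\int_GF(z)\Big\{\sum_m\frac{w(L'|v|/(mU))}{V_m}-\sum_\ell\frac{w(\ell/L)}{V_\ell}\Big\}\dd z\qquad(z=[x,v,y]).
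\end{equation}

By~\eqref{eq:volume}, $V_1/V_\ell=\ell^{-1}\sum_{k\mid\ell}\beta(k)$, where $\beta(k):=\bfUn_{(k,q)=1}\mu(k)/\prod_{p\mid k}(p+1)\ll1/k$. Let $W(t)$ be either $w(t)$ or $w(1/t)$; the integral $I=\int_0^\infty W(t)\dd t/t$ is the same in both cases. For all $T>0$, comparing Riemann sums with this integral gives
\[ V_1\sum_\ell\frac{W(\ell/T)}{V_\ell}=\sum_k\frac{\beta(k)}k\Big\{I+O\Big(\min\Big(1,\frac kT\Big)\Big)\Big\}=I\sum_k\frac{\beta(k)}k+O\Big(\frac{\log(2+T)}T\Big). \]
We use this with $T=L'|v|/U\asymp L'$ and with $T=L$. The main terms cancel, so~\eqref{eq:mainterms} is
\[ \lea\frac{U^2}{V_1}\Big(\frac1{L'}+\frac1L\Big)=\frac{qU}{MV_1}(L+L')\ll U(L+L'), \]
because $M\ge1/q$ and $V_1\gg q^3$.
\end{proof}

The following bound takes the place of~\cite[Theorem~7]{DI}.

\begin{prop}\label{prop:level}
For $L,U\ge1$, we have $\sum_{\ell\le L}E_\ell(U)\lea L+M+\sqrt{MU}$.
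\end{prop}

\begin{proof}
Fix $\eta>0$ and let $H:=Z^\eta$. We prove by induction on $j\ge0$ that
\begin{equation}\label{eq:induction}
\sum_{\ell\le L}E_\ell(U)\lea L+M+\sqrt{HMU}\qquad(0<L<H^{j/2},\ U\ge1),
\end{equation}
with constants depending on $j$ and $\eta$. This suffices, since some $j\ll1/\eta$ covers every $L$, and $\eta$ is arbitrary. By Lemma~\ref{lem:count}, we may assume at each step that $Z$ is large.

For $j=0$ the sum is empty. Assume~\eqref{eq:induction} for $j$, let $1\le L<H^{(j+1)/2}$, and put
\[ U_0:=\max\Big(L+M,\frac{L^2}{HM}\Big),\qquad X^2:=\min(U,U_0). \]
We claim that
\begin{equation}\label{eq:claim}
\sum_\ell w(\ell/L)\|\Delta_\ell F\|_2^2\lea X^2(L+M)\qquad(F\in\cF(X)).
\end{equation}
By~\eqref{eq:identities} and Lemma~\ref{lem:square}, the left-hand side divided by $X^2$ equals
\[ \sum_\ell w(\ell/L)\Delta_\ell F_0(h)+\sum_{U'}\frac1{U'}\sum_\ell w(\ell/L)\Delta_\ell F_{U'}(h), \]
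where $U'\ll U_0$ runs over powers of $2$. Lemma~\ref{lem:count} shows that the first term is $\lea L+M$. If $U_0=L+M$, it gives the same bound for the others. If $U_0=L^2/(HM)$, we apply Lemma~\ref{lem:switch}, in which
\[ L'=MU'/(qL)\ll L/H<H^{(j-1)/2}. \]
Since $Z$ is large, the induction hypothesis covers the sum over $m\ll L'$. Each $U'$ then contributes $\lea L+M+\sqrt{HMU_0}\ll L+M$. This proves~\eqref{eq:claim}.

By two applications of Lemma~\ref{lem:factor}, every $F\in\cF(U)$ has the form
\[ F=\sum_\nu\lambda_\nu(F)\,F_{1,\nu}^**F_{3,\nu}*F_{2,\nu},\qquad|\lambda_\nu(F)|\le\lambda_\nu,\quad\sum_\nu\lambda_\nu\ll1, \]
where $F_{1,\nu},F_{2,\nu}\in\cF(X)$ and $F_{3,\nu}\in\cF(U/X^2)$ do not depend on $F$. Hence~\eqref{eq:identities} and Lemma~\ref{lem:gap} give
\[ UE_\ell(U)\lea(U/X^2)^{3/2}\sum_\nu\lambda_\nu\|\Delta_\ell F_{1,\nu}\|_2\|\Delta_\ell F_{2,\nu}\|_2. \]
By the Cauchy--Schwarz inequality and~\eqref{eq:claim},
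\[ \sum_{L\le\ell<2L}E_\ell(U)\lea(U/X^2)^{1/2}(L+M)\le(L+M)\big(1+\sqrt{U/U_0}\big)\ll L+M+\sqrt{HMU}, \]
since $L/\sqrt{U_0}\le\sqrt{HM}$ and $M/\sqrt{U_0}\le\sqrt M$. A dyadic summation gives~\eqref{eq:induction} for $j+1$.
\end{proof}

\begin{coro}\label{cor:level}
For $L,X\ge1$,
\[ \sum_{\ell\le L}\ \sup_{F\in\cF^\flat(X)}\|\Delta_\ell F\|_2^2\lea X^2\big(L+M+X\sqrt M\big). \]
\end{coro}

\begin{proof}
Expand $\|\Delta_\ell F\|_2^2=\Delta_\ell(F^**F)(h)$ by Lemma~\ref{lem:square}. Apply Lemma~\ref{lem:count} to the terms $F_0$ and Proposition~\ref{prop:level} to the terms $F_U$.
\end{proof}

\subsubsection{Closed horocycles}
Suppose that $(sc_0,q)=1$. Let $\Omega=\Omega_{r,s}$ be the set of matrices
\[ \omega=\begin{pmatrix}a\sqrt r&b/\sqrt r\\ sc\sqrt r&d\sqrt r\end{pmatrix},\qquad a,b,c,d\in\bfZ,\quad ard-bsc=1,\quad c\equiv c_0,\ d\equiv d_0\md q. \]
The elements of $\Omega$ with a given lower row form one orbit under left multiplication by $\sn(\bfZ)$. Right multiplication by $\Gamma_{rs}$ preserves the shape of $\omega$ and the classes of $a,b,c,d$ modulo $q$, so it preserves $\Omega$. Moreover,
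\begin{equation}\label{eq:cosets}
|\Omega/\Gamma_{rs}|\le q.
\end{equation}
Indeed, if $\omega,\omega'\in\Omega$ have $a\equiv a'\md q$, then $b\equiv b'\md q$ by the determinant equation, and so
\[ \omega^{-1}\omega'=\begin{pmatrix}ra'd-sbc'&b'd-bd'\\rs(ac'-a'c)&rad'-sb'c\end{pmatrix}\in\Gamma_{rs}. \]

The next lemma accounts for the sum over $n$. The counting step in its proof is essentially that of~\cite[Lemma~2.10]{Iwa}.

\begin{lemma}\label{lem:horocycle}
Let $Y\ge rs$ and $p_t:=\sn(t)\sa(1/Y)$. For every smooth function $f$ on $\Gamma_{rs}\bsl G$,
\[ \sum_{\omega\in\Omega/\Gamma_{rs}}\int_0^1|f(\omega^{-1}p_t)|^2\dd t\ll\frac1{rs}\int_{\Gamma_{rs}\bsl G}f^\sharp. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sobolev} and folding, the left-hand side is
\[ \ll\int_{\Gamma_{rs}\bsl G}f^\sharp(z)\int_0^1\big|\{\omega\in\Omega:\|p_t^{-1}\omega z\|\le2\}\big|\dd t\dd z. \]
We have $p_t^{-1}\omega z=\sn(-Yt)\sa(Y)\omega z$. Summing over one orbit $\sn(\bfZ)\omega$ extends the integral over $t$ to $\bfR$, so each orbit contributes $O(1/Y)$ to the inner integral. It contributes nothing unless the lower row of $\omega z$ has length at most $2\sqrt Y$.

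These rows are distinct primitive vectors of the lattice $(s\sqrt r\,\bfZ\times\sqrt r\,\bfZ)z$, whose covolume is $rs$. By Lemma~\ref{lem:primitive} there are $O(Y/(rs))$ of them. The inner integral is therefore $O(1/(rs))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{First reductions}
We may assume that $b_{n,r,s}=0$ unless $(s,qr)=1$. Given that $c\equiv c_0\md q$, the coprimality condition in $\cS$ then becomes $(rd,sc)=1$.

We have $|S(n,0;sc)|\le(n,s)(n,c)$, and
\[ \sum_{c\le2C}(n,c)\le2C\tau(n),\qquad\sum_{n\le N}\sum_{s\le2S}(n,s)^2\le\sum_{k\le2S}k^2\,\frac Nk\,\frac{2S}k\le4NS^2. \]
Hence
\[ \cS_0\lea\frac D{qS}\sum_{n,r,s}|b_{n,r,s}|(n,s)\ll\frac{D\sqrt{NR}}q\|b\|_2, \]
which is~\eqref{eq:zero}.

We turn to~\eqref{eq:main}. In $\cS-\cS_0$, insert the identity
\[ g(c,d,n,r,s)=g(c,d,1,r,s)+\int_1^N\bfUn_{t<n}\,\partial_tg(c,d,t,r,s)\dd t, \]
and absorb $\bfUn_{t<n}$ into $b_{n,r,s}$. By~\eqref{eq:g}, at the cost of a factor $1+\int_1^Nt^{\ee_0-1}\dd t\lea Z^{\ee_0}$, we may assume that the weight is a function $g_{r,s}(c,d)$ independent of $n$, with
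\begin{equation}\label{eq:g2}
\partial_c^i\partial_d^jg_{r,s}\ll_{i,j}Z^{(i+j)\ee_0}C^{-i}D^{-j}.
\end{equation}
Fix a small $\delta>0$, and put
\[ \xi:=Z^{\ee_0+\delta},\qquad M:=\frac{\xi CS}D,\qquad Y:=8(RS+N),\qquad X^2:=\frac{C^2S^2R}{YM}=\frac{CDRS}{\xi Y}. \]
It now suffices to prove that
\begin{equation}\label{eq:goal}
\cS-\cS_0\lea\xi^3q^{1/2}K_0\|b\|_2.
\end{equation}
Let $\cS_{r,s}$ be the contribution to $\cS$ of one pair $(r,s)$, and write $\|b_{r,s}\|^2=\sum_n|b_{n,r,s}|^2$.

\subsubsection{Two degenerate ranges}
Suppose that $M<1/q$, so that $qsc\le4D/\xi$. Apply Poisson summation to $d$ in each residue class modulo $qsc$. The zero frequencies add up to $\cS_0$. By~\eqref{eq:g2}, a frequency $m\ne0$ contributes $O_k(D(Z^\delta|m|)^{-k})$ for every $k$. So $\cS-\cS_0\ll\|b\|_2$, and~\eqref{eq:goal} holds.

From now on $M\ge1/q$, that is, $D\le\xi qCS$. Then $q^{-2}D^2NR\le\xi K_0^2$. In view of~\eqref{eq:zero}, we need only bound $\cS$.

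Suppose next that $X<1$, that is, $CDRS<\xi Y$. For fixed $r$ and $s$, the distinct values of $\overline{rd}/(sc)$ are $1/(8SC^2)$-spaced modulo $1$. Each value determines $c$, and determines $d$ modulo $qsc$, so it is taken $O(\xi)$ times. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:LS},
\[ |\cS_{r,s}|^2\ll\xi CD(N+SC^2)\|b_{r,s}\|^2. \]
Therefore
\[ |\cS|^2\ll\xi CDRS(N+SC^2)\|b\|_2^2\ll\xi^2(CDRSN+YSC^2)\|b\|_2^2\ll\xi^2K_0^2\|b\|_2^2, \]
and~\eqref{eq:goal} holds again.

\subsubsection{The main range}
Let $M\ge1/q$ and $X\ge1$. Fix a smooth function $\psi\ge0$, supported in $[-1,1]$, with $\sum_{j\in\bfZ}\psi(y-j)=1$. Let $\cS_{r,s,j}$ be the sum $\cS_{r,s}$ with the additional weight $\psi(Md/(sc)-j)$. It vanishes unless $|j|\le1+2\xi$. It is thus enough to show, for each $j$, that
\begin{equation}\label{eq:goal2}
\Big|\sum_{r,s}\cS_{r,s,j}\Big|^2\lea\xi^4qK_0^2\|b\|_2^2.
\end{equation}
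Fix $j$, and take $h=\sn(-j/M)\sa(1/M)$ in~\eqref{eq:h}. This point does not depend on $r$ or $s$.

For $n\le N$ we have $n/Y\le1/8$, so $|\widehat\psi(n/Y)|\ge\cos(\pi/4)$. The trigonometric polynomial
\[ B(t):=\sum_nb_{n,r,s}\,\widehat\psi(n/Y)^{-1}\e(nt) \]
therefore satisfies
\begin{equation}\label{eq:B}
\int_0^1B=0,\qquad\int_0^1|B|^2\le2\|b_{r,s}\|^2,\qquad\sum_nb_{n,r,s}\e(nx)=Y\int_0^1B(t)\sum_{k\in\bfZ}\psi\big(Y(x+k-t)\big)\dd t.
\end{equation}
For $\omega\in\Omega_{r,s}$ with $c\ne0$, formula~\eqref{eq:scale} gives
\[ p_t^{-1}\omega h=\Big[Y\Big(\frac a{sc}-t\Big),\ \frac{sc\sqrt r}{\sqrt{YM}},\ \frac{Md}{sc}-j\Big]. \]
Accordingly, we define $F_{r,s}[x,Xu,y]=\Phi(x,u,y)$ by
\[ \Phi(x,u,y):=\psi(x)\psi(y)g_{r,s}(c,d),\qquad\text{where}\quad c=\frac{CS\sqrt R}{s\sqrt r}\,u,\quad d=\frac{sc(y+j)}M. \]
When $\omega$ runs over the elements of $\Omega_{r,s}$ with a given lower row, $a/(sc)$ runs over $\overline{rd}/(sc)+\bfZ$. So, with $f_{r,s}:=\Delta_{rs}F_{r,s}$, we get from~\eqref{eq:B}
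\[ \cS_{r,s,j}=Y\int_0^1B(t)\sum_{\omega\in\Omega}F_{r,s}(p_t^{-1}\omega h)\dd t=Y\sum_{\omega\in\Omega/\Gamma_{rs}}\int_0^1B(t)f_{r,s}(\omega^{-1}p_t)\dd t. \]
The constant subtracted in $\Delta_{rs}$ does not contribute, since $B$ has mean zero. By the Cauchy--Schwarz inequality, \eqref{eq:cosets} and Lemma~\ref{lem:horocycle},
\begin{equation}\label{eq:rs}
|\cS_{r,s,j}|^2\ll\frac{qY^2}{RS}\|b_{r,s}\|^2\sum_\cD\|\cD f_{r,s}\|_2^2.
\end{equation}

The function $\Phi$ is supported in $|x|,|y|\le1$, $u\asymp1$. On the factor $g_{r,s}$, the operator $\partial_y$ acts as $(sc/M)\partial_d$, where $sc/M\ll D/\xi$, and $u\partial_u$ acts as $c\partial_c+d\partial_d$. Hence~\eqref{eq:g2} gives
\[ \partial_x^i\partial_u^k\partial_y^{i'}\Phi\ll_{i,i',k}\xi^k. \]
For $A$ as in Section~\ref{sec:lemmas} we have $A\Delta_\ell F=-\Delta_\ell F'$, where $F'$ is the corresponding left derivative of $F$; note that $\int_GF'=0$. By~\eqref{eq:lie}, each $\cD f_{r,s}$ is therefore of the form $\xi^2\Delta_{rs}F$ with $F\in\cF^\flat(X)$.

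Each $\ell\le4RS$ has $\lea1$ representations as $rs$. So~\eqref{eq:rs}, the Cauchy--Schwarz inequality and Corollary~\ref{cor:level} yield
\[ \Big|\sum_{r,s}\cS_{r,s,j}\Big|^2\lea\xi^4q\,\frac{Y^2X^2}{RS}\big(RS+M+X\sqrt M\big)\|b\|_2^2. \]
Finally,
\[ \frac{Y^2X^2}{RS}\big(RS+M+X\sqrt M\big)=\frac{YCD}\xi\Big(RS+\frac{\xi CS}D+CS\sqrt{\frac RY}\Big)\le CSY(RD+C)+C^2DS\sqrt{YR}, \]
which is $O(K_0^2)$. This proves~\eqref{eq:goal2}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{CHH88}

\bibitem[ABL21]{ABL} E.~Assing, V.~Blomer, and J.~Li, \emph{Uniform Titchmarsh divisor problems}, Adv. Math. \textbf{393} (2021), 108076; arXiv:2005.13915.

\bibitem[BFI86]{BFI} E.~Bombieri, J.~B. Friedlander, and H.~Iwaniec, \emph{Primes in arithmetic progressions to large moduli}, Acta Math. \textbf{156} (1986), 203--251.

\bibitem[BFI19]{BFI19} E.~Bombieri, J.~B. Friedlander, and H.~Iwaniec, \emph{Some corrections to an old paper}, preprint (2019), arXiv:1903.01371.

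\bibitem[CHH88]{CHH} M.~Cowling, U.~Haagerup, and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[DI82]{DI} J.-M. Deshouillers and H.~Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem[DM78]{DM} J.~Dixmier and P.~Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. (2) \textbf{102} (1978), no.~4.

\bibitem[Dra17]{Dra} S.~Drappeau, \emph{Sums of Kloosterman sums in arithmetic progressions, and the error term in the dispersion method}, Proc. Lond. Math. Soc. (3) \textbf{114} (2017), 684--732; arXiv:1504.05549.

\bibitem[Fou85]{Fou} \'E.~Fouvry, \emph{Sur le probl\`eme des diviseurs de Titchmarsh}, J. Reine Angew. Math. \textbf{357} (1985), 51--76.

\bibitem[Gal67]{Gal} P.~X. Gallagher, \emph{The large sieve}, Mathematika \textbf{14} (1967), 14--20.

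\bibitem[GM25]{GM} L.~Grimmelt and J.~Merikoski, \emph{Weighted averages of $SL_2(\bfR)$ automorphic kernel, Part I: non-oscillatory functions}, preprint (2025), arXiv:2505.00489.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Colloquium Publications, vol.~53, American Mathematical Society, 2004.

\bibitem[Iwa02]{Iwa} H.~Iwaniec, \emph{Spectral methods of automorphic forms}, second ed., Graduate Studies in Mathematics, vol.~53, American Mathematical Society, 2002.

\bibitem[Lin63]{Lin} Ju.~V. Linnik, \emph{The dispersion method in binary additive problems}, American Mathematical Society, 1963.

\bibitem[Pas24]{Pas24} A.~Pascadi, \emph{Large sieve inequalities for exceptional Maass forms and the greatest prime factor of $n^2+1$}, arXiv:2404.04239.

\bibitem[Pas26]{Pas26} A.~Pascadi, \emph{Sums of Kloosterman fractions and applications}, preprint (2026), arXiv:2611.34917.

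\bibitem[Sel65]{Sel} A.~Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math., vol.~VIII, American Mathematical Society, 1965, pp.~1--15.

\bibitem[Ven10]{Ven} A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094; arXiv:math/0506224.

\end{thebibliography}

\end{document}
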